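# From Wrinkles to a Stable Localized Buckle in a Simple Structure—A Global Fourier-Positivity Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a compressed beam on a nonlinear elastic foundation passes from uniform wrinkles to a localized buckle. Numerical continuation in a supercell of twenty wrinkles has indicated that the transition takes place along the secondary bifurcation path of longest wavelength. We prove this for the softening cubic foundation, in every supercell of at least ten wrinkles. The path is singled out by the positivity of all its Fourier coefficients. It continues to zero load, is exponentially localized uniformly in the supercell size, and can be entered from a more symmetric state only at its own bifurcation point. For large supercells and a foundation that re-hardens stiffly beyond a threshold deflection, we prove that the same path leads to stable single-hump configurations. Along this stable arc, windows of Bloch-wave stability and instability alternate. No numerical computation is used.

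## 1 Introduction

Long compressed structures often concentrate their deformation in a small region, although linearized analysis predicts uniform wrinkles. The simplest model of this behavior is a beam on a softening foundation. Pandurangi, Elliott, Healey and Triantafyllidis (2020) explored its periodic equilibria by combining group theory with branch following. They found that the secondary path of longest wavelength, which leaves the wrinkled path close to the critical load, evolves into a single hump. The hump becomes stable if the foundation re-hardens. This conclusion rests on finite element calculations in a supercell of twenty wrinkles. In this work we give a proof of the mechanism.

Several parts of the picture have been studied before. Near the critical load, modulated solutions follow from amplitude equations (Hunt et al. 1989) and normal forms (Iooss and Pérouème 1993). Their emergence from wrinkles in finite domains was examined numerically and asymptotically by Bergeon et al. (2008) and Dawes (2009). Far from the critical load, Peletier (2001) obtained localized minimizers at prescribed shortening, and Beck et al. (2009) derived snaking from hypotheses on fronts. Van den Berg, Duchesne and Lessard (2025) verified such hypotheses by computer for a Swift–Hohenberg equation, which establishes the remote part of the snake. Computer assistance also gives the stability of individual planar patterns (van den Berg and Blanco 2026). To our knowledge, no earlier proof connects a finite-amplitude localized state, stable or not, to the secondary bifurcation.

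Global bifurcation theory alone does not give this connection, since a path may return to a wrinkled state without localizing. An invariant is needed to exclude such a return, and we use the sign of the Fourier coefficients. Degree theory for functions with nonnegative coefficients was used by Chen (2004) to construct periodic waves, following the positive-operator method of Benjamin et al. (1990). Fourier positivity of ground states was developed by Lenzmann and Sok (2018) and Bugiera et al. (2019). The role of principal eigenvalues on the faces of a cone goes back to Dancer (1983). Our contribution is to show that the longest-wavelength bifurcation is the only entrance to the interior of this cone, and that every equilibrium in the interior is localized.

The models are presented in Section 2 and the positivity arguments in Section 3. Section 4 contains the results: Theorems 1–3 for the softening foundation and Theorems 4–5 for the re-hardening one. Conclusions are drawn in Section 5. Estimates near the critical load and the Bloch-wave calculation are given in Appendices A and B.

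## 2 Theory

### 2.1 Model—Softening Case

The deflection $w$ has period $L=2\pi q$, where $q\ge10$ is an integer. Unmarked integrals are over the cell $|x|\le L/2$, and $\|\cdot\|$ is the $H^2$ norm on it. The energy and equilibrium equation at load $\lambda$ are

$$\int\Big[\tfrac12w''^2-\tfrac\lambda2w'^2+\int_0^wf\Big]dx,\qquad w''''+\lambda w''+f(w)=0. \tag{2.1}$$

The softening foundation is $f(w)=w-w^3$. This is the case $\alpha=-1$, $\gamma=0$ of Pandurangi et al. (2020). The critical load is $\lambda=2$. We consider $\lambda_u<\lambda<2$, where $\lambda_u:=q^{-2}-2q^2$, and set

$$\kappa=1/q,\qquad\omega_n=n\kappa,\qquad\mu=2-\lambda,\qquad\varepsilon=\sqrt\mu,\qquad P=\partial_x^4+\lambda\partial_x^2+1.$$

An even function $w=\sum c_ne^{i\omega_nx}$ has real coefficients $c_n=c_{-n}$. It is an equilibrium if and only if

$$P_nc_n=(c*c*c)_n,\qquad P_n=(\omega_n^2-1)^2+\mu\omega_n^2. \tag{2.2}$$

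We write $M=\|c\|_1=\sum|c_n|$ and call $\Omega=\{n:c_n\ne0\}$ the *spectrum* of $w$.

For $0\le\lambda<2$, the Green's function of $P$ on $\mathbb R$ is

$$G(x)=\operatorname{Re}\big(\Gamma e^{\sigma|x|}\big),\qquad\sigma=\tfrac12\big(-\varepsilon+i\sqrt{2+\lambda}\big),\qquad\Gamma=\frac{i\bar\sigma}{\sqrt{4-\lambda^2}}. \tag{2.3}$$

The letters $C$ and $\beta$ denote large and small positive constants, which may change from line to line.

### 2.2 Model—Re-hardening Case

Fix a threshold deflection $0<A<1$. The re-hardening foundation is

$$f(w)=w-w^3+Kg(w),\qquad K>0. \tag{2.4}$$

Here $g$ is any odd $C^2$ function that vanishes on $[-A,A]$ and is positive and convex on $(A,\infty)$. An example is $g(w)=w^3(w^2-A^2)_+^3$.

### 2.3 Symmetries

Equation (2.1) is invariant under translation, reflection and change of sign. The images of a solution form its *orbit*. The primary, uniformly wrinkled solutions have spectrum $\Sigma:=q(2\mathbb Z+1)$. They are fixed by the symmetry

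$$Tw(x)=(-1)^qw(x+L/2),\qquad\text{that is,}\qquad c_n\mapsto(-1)^{n+q}c_n.$$

The central object of this work is

$$\mathcal S^+:=\{(\lambda,w):\ \lambda_u<\lambda<2,\ \text{(2.2) holds, and }c_n>0\text{ for every }n\in\mathbb Z\}.$$

We also put $\mathcal S^-:=T\mathcal S^+$.

### 2.4 Stability

The second variation at an equilibrium is

$$Q(\varphi)=\int|\varphi''|^2-\lambda|\varphi'|^2+f'(w)|\varphi|^2,$$

and $\mathcal L$ is the associated operator. Translation invariance gives $\mathcal Lw'=0$.

An equilibrium is *stable* if $Q\ge0$ on $L$-periodic functions, with kernel spanned by $w'$. It is *Bloch stable* if, in addition, $Q$ is positive definite on the functions with $\varphi(x+L)=e^{2\pi ik}\varphi(x)$, for every $k\in(0,1)$.

## 3 Analytical Method

This section concerns the softening foundation. The first lemma describes nonnegative solutions of (2.2).

**Lemma 1.** *Let $c\neq0$ solve (2.2).*

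*(a) If $c\ge0$, then $\Omega=n_0+d\mathbb Z$ for some integers $n_0$ and $d\ge0$.*

*(b) If $c_n\ge0$ whenever $P_n\le3M^2$, then $c\ge0$.*

*(c) If $c\ge0$ and $P_n>3M^2$ on $\Omega\setminus\Sigma$, then $\Omega\subset\Sigma$.*

*(d) If $(\lambda,w)$ is a limit of points of $\mathcal S^+$, then $Q(\varphi)\ge0$ whenever the spectrum of $\varphi$ avoids $\Omega$.*

*Proof.* (a) We have $\Omega=-\Omega=\Omega+\Omega+\Omega$. Hence $\Omega+\Omega$ is a subgroup of $\mathbb Z$, and $\Omega$ is one of its cosets.

(b) The negative part satisfies $P_nc^-_n\le3(|c|*|c|*c^-)_n$. Summing gives $\sum(P_n-3M^2)c_n^-\le0$, so $c^-=0$.

(c) Let $z$ be the part of $c$ outside $\Sigma$. Since $\Sigma+\Sigma+\Sigma=\Sigma$,

$$\sum P_nz_n\le M^3-(M-\|z\|_1)^3\le3M^2\|z\|_1.$$

Hence $z=0$.

(d) Split each approximating solution as $y+z$, with $y$ supported on $\Omega$ and $z>0$ on its complement. On the complement, $P_nz_n\ge3(y*y*z)_n$. The Schur test with weights $z_n$ shows that $P-3\,y*y*(\cdot)$ is a nonnegative form there. Now let $y\to c$. ∎

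The second lemma converts positivity of the coefficients into inequalities in physical space. Put $Q_1(\varphi)=\int\bar\varphi\,(P-w^2)\varphi$.

**Lemma 2.** *Let $(\lambda,w)\in\mathcal S^+$.*

*(a) $Q_1\ge0$.*

*(b) $Q(\varphi)\ge0$ for odd $\varphi$, with equality only for multiples of $w'$.*

*(c) For real even $\varphi$ and every shift $X$,*

$$\int\big[\varphi(x)w(x+X)-w(x)\varphi(x+X)\big]^2dx\le2Q_1(\varphi).$$

*Proof.* For a function $F$ of four indices, define

$$\langle F\rangle=L\sum_{n_1+n_2+n_3+n_4=0}c_{n_1}c_{n_2}c_{n_3}c_{n_4}F.$$

Write $\varphi=\sum\theta_nc_ne^{i\omega_nx}$. By (2.2),

$$\int\bar\varphi P\varphi=\langle|\theta_{n_1}|^2\rangle,\qquad\int w^2|\varphi|^2=\langle\theta_{n_1}\bar\theta_{-n_2}\rangle.$$

Part (a) follows from the Cauchy–Schwarz inequality.

For real odd $\varphi$ we have $\theta_n=it_n$, with $t$ real and odd. Then

$$Q(\varphi)=\langle t_{n_1}^2+3t_{n_1}t_{n_2}\rangle=\tfrac14\big\langle(t_{n_1}+t_{n_2}+t_{n_3}+t_{n_4})^2\big\rangle.$$

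If this vanishes, taking $n_4=0$ shows that $t$ is additive. Thus $t_n=nt_1$, which proves (b).

For real even $\varphi$ we have $2Q_1(\varphi)=\langle(\theta_{n_1}-\theta_{n_2})^2\rangle$. The $j$th Fourier coefficient of the bracket in (c) is $\sum_{n+n'=j}c_nc_{n'}(\theta_n-\theta_{n'})e^{i\omega_{n'}X}$. Its squared modulus is at most

$$(c*c)_j\sum_{n+n'=j}c_nc_{n'}(\theta_n-\theta_{n'})^2.$$

Summing over $j$ proves (c). ∎

## 4 Results

### 4.1 Softening Model

#### 4.1.1 Primary Bifurcation Orbit and its Stability

Set

$$\mu_1=\kappa^2\,\frac{4+\kappa^2}{2-\kappa^2}<2.016\,\kappa^2.$$

The next two propositions are proved in Appendix A.

**Proposition 1.** *For $0<\mu\le\mu_1$, equation (2.2) has exactly one nonzero solution with $c\ge0$, $\Omega\subset\Sigma$ and $M\le1/5$. This primary solution is analytic in $\mu$ and satisfies $3M^2\le4.05\mu$. There is $\mu_s\in(\kappa^2,\mu_1)$ with the following properties.*

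*(a) For $\mu<\mu_s$, the kernel of $\mathcal L$ is spanned by $w'$.*

*(b) At $\mu_s$, the kernel of $\mathcal L$ on even functions is one-dimensional, and the eigenvalue crosses zero transversally. The eigenmode $v$ has positive coefficients on $\pm(q+1)+2q\mathbb Z$ and no other nonzero coefficients.*

*(c) For $\mu>\mu_s$, $Q$ takes negative values on functions whose spectrum avoids $\Sigma$.*

Let $p$ be the primary solution at the load $\lambda_s=2-\mu_s$. It is the first secondary bifurcation point. Its eigenmode has wavenumber $1/q$ relative to a single wrinkle, which is the longest modulation the supercell admits.

**Proposition 2.** *Let $c\ge0$ be a nonzero solution of (2.2) with $\Omega\ne\mathbb Z$. Suppose $Q\ge0$ on the functions whose spectrum avoids $\Omega$. Then $c$ is the primary solution and $\mu\le\mu_s$.*

#### 4.1.2 Secondary Bifurcation Orbit

**Theorem 1.** *Let $q\ge10$.*

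*(a) Near $p$, the two halves of the secondary path are $\mathcal S^+$ and $\mathcal S^-$. In the range $\lambda>\lambda_u$, the only limit point of $\mathcal S^+$ outside $\mathcal S^+$ is $p$.*

*(b) For every $\lambda_0\in(\lambda_u,\lambda_s)$, a connected subset of $(\mathcal S^+\cup\{p\})\cap\{\lambda\ge\lambda_0\}$ joins $p$ to the load $\lambda_0$.*

*(c) Consider any connected set of $L$-periodic equilibria in $\lambda>\lambda_u$, even or not. If it contains a point of the orbit of $\mathcal S^+$ and a point outside that orbit, then it meets the orbit of $p$.*

*(d) For $\lambda_u<\lambda<\lambda_s$, every nonzero equilibrium of least energy lies in the orbit of $\mathcal S^+$.*

*Proof.* **Compactness.** On $\mathcal S^+$, Lemma 2(a) with $\varphi=1$ and $\varphi=e^{ix}$ gives $\int w^2\le L\min(1,\mu)$. We also have $\int w''^2\le2\int w'^2+\int w^4$. Interpolation bounds $w$ in $H^2$, and the equation then bounds it in $H^4$. So $\mathcal S^+$ is precompact.

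Since $P_n\ge\kappa^2$ for $n\ne\pm q$, Lemma 1(c) gives

$$3M^2\ge\kappa^2\quad\text{on }\mathcal S^+. \tag{4.1}$$

Along a sequence with $\mu\to0$ we would have $M\to0$. Hence $\mathcal S^+$ stays away from $\lambda=2$, as well as from $w=0$.

**Part (a).** Consider a limit point outside $\mathcal S^+$ with $\lambda>\lambda_u$. By Lemma 1(d) and Proposition 2, it is a primary solution with $\mu\le\mu_s$. The implicit function theorem excludes $\mu<\mu_s$, so the point is $p$.

By Proposition 1(b) and the simple-eigenvalue theorem of Crandall and Rabinowitz (1971), the even equilibria near $p$ form two curves. One is the primary path. The other differs from the primary solution at the same load by $sv+o(s)$, where $s$ is a small parameter.

Near $p$ we have $3M^2<9\kappa^2$, whereas $P_n>12\kappa^2$ unless $|n|\in\{q-1,q,q+1\}$. For small $s>0$, the coefficients at these exceptional indices are positive. Lemma 1(b) gives $c\ge0$, and Lemma 1(a) then gives $\Omega=\mathbb Z$. Thus this half lies in $\mathcal S^+$. Since $Tv=-v$, the other half lies in $\mathcal S^-$.

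**Part (c).** Lemma 1(a,b) shows that $\mathcal S^+$ is open among even equilibria, because only finitely many coefficients must be checked.

Now take any equilibrium close to $w\in\mathcal S^+$, and translate it so that its odd part $w_o$ is orthogonal to $w'$. Testing its equation with $w_o$ gives $Q(w_o)=o(\|w_o\|^2)$. By Lemma 2(b), $w_o=0$. Hence the orbit of $\mathcal S^+$ is open among all equilibria. By (a), its boundary in $\lambda>\lambda_u$ is the orbit of $p$. This proves (c).

**Part (b).** We use the degree argument of Rabinowitz (1971). The set

$$\mathcal Z=(\mathcal S^+\cup\{p\}\cup\mathcal S^-)\cap\{\lambda\ge\lambda_0\}$$

is compact. Let $\mathcal Z_0\ni p$ be open and closed in $\mathcal Z$. Every nearby even equilibrium with $\lambda\ge\lambda_0$ lies in $\mathcal Z_0$ or on the primary path near $p$.

For $\lambda\ne\lambda_s$, let $\iota(\lambda)$ be the total Leray–Schauder index of the slice of $\mathcal Z_0$ for the compact map $w\mapsto P^{-1}w^3$. By homotopy invariance, $\iota$ is constant on each side of $\lambda_s$. It vanishes near $\lambda=2$. The sum of $\iota$ and the index of the primary solution does not change at $\lambda_s$, while the latter index changes sign. Therefore

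$$\iota(\lambda)=\pm2\qquad\text{for }\lambda_0\le\lambda<\lambda_s. \tag{4.2}$$

Every such $\mathcal Z_0$ thus meets $\lambda=\lambda_0$. In a compact space, the component of a point is the intersection of its open and closed neighborhoods. So the component of $p$ also meets $\lambda=\lambda_0$. The continuous map $c\mapsto|c|$ carries this component into $\mathcal S^+\cup\{p\}$.

**Part (d).** Nonzero equilibria of least energy are the minimizers of $\int wPw\big/(\int w^4)^{1/2}$, suitably normalized. Replacing $c_n$ by $|c_n|$ does not increase this quotient, so it gives another such equilibrium.

At a minimizer, $Q(\varphi)\ge0$ whenever $\int w^3\varphi=0$. This includes every $\varphi$ whose spectrum avoids $\Omega$. By Proposition 2, $|c|\in\mathcal S^+$. Equality in the replacement forces the phases to multiply to one whenever $n_1+\dots+n_4=0$. Hence $c_n=\pm e^{in\alpha}|c_n|$ for some real $\alpha$. ∎

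In particular, the secondary path cannot end on any other wrinkled or periodically repeated state with $\lambda>\lambda_u$. It also has no tertiary bifurcation that breaks its reflection symmetry.

#### 4.1.3 Localization along the Secondary Orbit

**Theorem 2.** *There is an absolute constant $C_0$ with the following property. For every $q\ge10$ and every $(\lambda,w)\in\mathcal S^+$ with $\lambda\ge0$,*

$$w(0)\ge\frac{\varepsilon}{\sqrt2},\qquad|w(x)|\le C_0\,\varepsilon\,e^{-\varepsilon|x|/2}\quad\text{for }|x|\le L/2. \tag{4.3}$$

*Moreover, $|w(x)|<w(0)$ for $0<|x|\le L/2$.*

The exponent $\varepsilon/2$ is the decay rate of the linearized equation, by (2.3).

*Proof.* The last assertion follows from $c_n>0$, and $w(0)=M$. Summing (2.2) gives $\sum P_nc_n=M^3$. Since $P_n\ge1-\lambda^2/4\ge\mu/2$, the lower bound follows.

The Cauchy–Schwarz inequality gives $\sum|\omega_n^2-1|c_n\le M^2$. Hence $|w'|,|w''|\le M+M^2$, and for all $x$ and $X$,

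$$\Big|\tfrac12[w(X+x)+w(X-x)]-w(X)\cos x\Big|\le M^2|x|. \tag{4.4}$$

**Amplitude.** By (4.1), $1/M<L/2$. Taking $X=0$ in (4.4) gives

$$\int_{|x|\le1/(4M)}w^2\ge\beta M.$$

Suppose $M\ge\varepsilon$. If $\varepsilon L\le4$, then $\int w^2\le\mu L\le4\varepsilon$. Otherwise, apply Lemma 2(a) to $\chi(\varepsilon x)e^{ix}$, where $\chi$ is a fixed cutoff equal to one on $[-1,1]$ and supported in $[-2,2]$. Since $\int\bar\varphi P\varphi=\int|\varphi''+\varphi|^2+\mu|\varphi'|^2$, this gives $\int_{|x|\le1/\varepsilon}w^2\le C\varepsilon$.

In every case $M\le C\varepsilon$. By (4.1), $\varepsilon L\ge\beta$ as well.

**Absence of a second hump.** Let $X\le L/2$, with $MX$ large. Choose an even periodic cutoff $\chi$ with $\chi=0$ for $|x|\le X/4$, $\chi=1$ for $X/2\le|x|\le L/2$, and $|\chi^{(j)}|\le CX^{-j}$. Subtracting the equation tested with $\chi^2w$ gives

$$Q_1(\chi w)=\int(\chi''w+2\chi'w')^2-2\chi'^2ww''-\lambda\chi'^2w^2\le CM^2/X.$$

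Put $t=(MX)^{-1/3}$. Lemma 2(c) with $\varphi=\chi w$ yields

$$\int_{|x|\le t/M}w(x)^2w(x+X)^2\,dx\le CM^2/X.$$

On this interval, (4.4) shows that the even part of $w(x)w(x+X)$ is $Mw(X)\cos^2x+O(M^2t)$. The mean of $\cos^4x$ over symmetric intervals is bounded below. Therefore

$$|w(X)|\le CM\big[t+(tMX)^{-1/2}\big]\le CM(MX)^{-1/3}.$$

**Exponential decay.** We have $w=G_L*w^3$, where $G_L$ is the periodization of $G$. Since $\varepsilon L\ge\beta$, it satisfies $|G_L|\le C\varepsilon^{-1}e^{-\varepsilon|x|/2}$ on the cell.

Let $N=\max e^{\varepsilon|x|/4}|w|$. For each $\tau>0$, the previous step gives $|w|\le\tau\varepsilon$ for $|x|\ge C_\tau/\varepsilon$. The convolution formula then gives $N\le C\tau^2N+C_\tau\varepsilon$. Choosing $\tau$ small, we obtain $N\le C\varepsilon$.

Thus $|w|^3\le C\varepsilon^3e^{-3\varepsilon|x|/4}$, and one more convolution proves (4.3). The derivatives up to order four satisfy the same bound, with a different constant. ∎

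#### 4.1.4 Stability of the Secondary Orbit

**Theorem 3.** *Let $0<\lambda_0<2$. For all sufficiently large $q$, the set $\mathcal S^+$ contains exactly one solution $w_\lambda$ at each load $\lambda\in[0,\lambda_0]$. These solutions form an analytic arc of the secondary path. At each of them, $Q$ has exactly one negative direction and its kernel is spanned by $w_\lambda'$. With constants independent of $q$,*

$$Q(\varphi)\ge\beta_0\|\varphi\|^2\quad\text{if }\varphi(0)=\varphi'(0)=0, \tag{4.5}$$

$$-C\le\partial_\lambda w_\lambda(0)\le-\beta. \tag{4.6}$$

The hump is therefore unstable, but supporting it at its peak is enough to stabilize it.

*Proof.* **Limit profiles.** Take any sequence in $\mathcal S^+$ with $q\to\infty$ and $\lambda\in[0,\lambda_0]$. By Theorem 2, a subsequence converges to a nonzero, even, exponentially decaying solution $u$ on $\mathbb R$.

The Fourier transform of $u$ is a limit of the numbers $Lc_n$, so it is nonnegative. It is analytic, hence positive almost everywhere, and the equation makes it positive everywhere. In particular, $u''(0)<0$ and $|u(x)|<u(0)$ for $x\ne0$.

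The proof of Lemma 2(b) applies to the second variation $Q_u$ of $u$, with integrals in place of sums. In the equality case $\mathcal L\varphi=0$, so $t$ is continuous as well as additive, and hence linear. Since $u''(0)\ne0$, odd extension shows that

$$Q_u(\varphi)>0\quad\text{for all nonzero }\varphi\in H_0^2(0,\infty). \tag{4.7}$$

**Coercivity.** Suppose (4.5) fails along such a sequence. Then there are $\varphi_i$ with $\varphi_i(0)=\varphi_i'(0)=0$, $\|\varphi_i\|=1$ and $\limsup Q(\varphi_i)\le0$. Let $\varphi$ be a local weak limit. The uniform decay gives $\int w_i^2\varphi_i^2\to\int_{\mathbb R}u^2\varphi^2$. Also,

$$\int\varphi_iP\varphi_i=\int(\varphi_i''+\tfrac\lambda2\varphi_i)^2+(1-\tfrac{\lambda^2}4)\varphi_i^2\ge\beta.$$

Hence $\varphi\ne0$ and, by lower semicontinuity, $Q_u(\varphi)\le0$. This contradicts (4.7).

Let $\psi$ minimize $Q$ among even functions with $\psi(0)=1$. By (4.5), $\|\psi\|\le C$. Since $Q(w)=-2\int w^4$,

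$$-C\le Q(\psi)\le-\beta,\qquad\mathcal L\psi=Q(\psi)\,\delta_0, \tag{4.8}$$

where $\delta_0$ is the Dirac mass. The function $\psi$ is $Q$-orthogonal to the functions in (4.5). So on even functions $Q$ has exactly one negative direction, and $\mathcal L^{-1}:H^{-2}\to H^2$ is bounded uniformly in $q$. Lemma 2(b) covers odd functions.

**Uniqueness.** Every point of $\mathcal S^\pm$ at such a load has index $-1$. Applying (4.2) with $\mathcal Z_0=\mathcal Z$ leaves exactly one point in each of $\mathcal S^+$ and $\mathcal S^-$. The implicit function theorem gives the analytic arc, and Theorem 1(b) joins it to $p$.

**Monotonicity.** We have $\partial_\lambda w=-\mathcal L^{-1}w''$. By (4.8),

$$\partial_\lambda w(0)=\frac{\int w'\psi'}{Q(\psi)}.$$

Along a convergent sequence, $\psi$ tends weakly to its counterpart $\psi_\infty$ for $u$, which is unique by (4.7). It remains to show that $\int_0^\infty u'\psi_\infty'>0$.

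Put $W=u'\psi_\infty'-u''\psi_\infty$, so that $W(0)=-u''(0)>0$. Suppose $W(x_0)=0$ for some $x_0>0$. Then a nontrivial combination of $u'$ and $\psi_\infty$ vanishes at $x_0$ together with its derivative. Its restriction to $x>x_0$, extended by zero, has $Q_u=0$, contrary to (4.7). Hence $W>0$ on $[0,\infty)$, and

$$2\int_0^\infty u'\psi_\infty'=\int_0^\infty W>0.\qquad∎$$

### 4.2 Re-hardening Model

Equilibria with $|w|\le A$ are common to both foundations. For large $q$, this includes the primary path up to $p$.

**Theorem 4.** *Fix $A$ and $g$ as in Section 2.2. There are $q_0$, $K_0$ and $\eta>0$ such that the following holds for all $q\ge q_0$ and $K\ge K_0$. The foundation (2.4) has a $C^1$ arc of even equilibria, parameterized by a load interval $I\subset(0,2)$ of length $\eta/2$, such that:*

*(a) the arc is joined to $p$ by a connected set of equilibria that starts along the secondary path;*

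*(b) each equilibrium satisfies $|w|\le Ce^{-\varepsilon|x|/2}$ on the cell, with $C$ independent of $q$ and $K$, and $|w|$ exceeds $A$ only on the central hump;*

*(c) each equilibrium is stable.*

*For fixed $K$, as $q\to\infty$, subsequences of these equilibria converge to localized equilibria of the infinite beam that are stable with respect to all perturbations in $H^2(\mathbb R)$.*

*Proof.* Choose $\lambda_0\in(0,2)$ with $C_0\sqrt{2-\lambda_0}\le A/2$, and apply Theorem 3. By (4.3) and (4.6), there is a unique load $\lambda_*$ at which $w_*:=w_{\lambda_*}$ satisfies $w_*(0)=A$. We have

$$2\sqrt{1-A^2}\le\lambda_*\le2-A^2/C_0^2,$$

so $\lambda_*$ is uniformly inside $(0,\lambda_0)$.

The connected set of Theorem 1(b) and the arc $w_\lambda$, $\lambda_*\le\lambda\le\lambda_0$, satisfy $|w|\le A$. They therefore consist of equilibria for (2.4). We analyze the continuation in the set

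$$\mathcal B=\{(\lambda,w):\ w\text{ even},\ |\lambda-\lambda_*|\le\eta,\ \|w-w_*\|\le\rho\}.$$

We choose first $\rho$ small, then $\eta$ small relative to $\rho$, and finally $K$ large. The constants $C$ and $\beta$ are independent of these choices and of $q$.

**The re-hardening force.** Let $(\lambda,w)\in\mathcal B$ be an equilibrium. Put $m=Kg(w)$, $R=\int m$ and $h=w-w_\lambda$.

Both $|w_*|$ and its limit profiles have a strict maximum at the origin, and they decay uniformly. Hence $m$ is nonnegative and supported in $|x|\le\ell$, where $\ell\to0$ as $\rho\to0$, uniformly in $q$. With $\mathcal L$ evaluated at $w_\lambda$,

$$\mathcal Lh=-m+3w_\lambda h^2+h^3.$$

Inverting $\mathcal L$ and absorbing the nonlinear terms gives $\|h\|\le CR$. Testing with a fixed cutoff gives $R\le C\rho$. Also $\|m-R\delta_0\|_{H^{-2}}\le C\ell R$. By (4.8),

$$h=\frac{R}{|Q(\psi)|}\,\psi+O\big((\ell+\rho)R\big)\quad\text{in }H^2.$$

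For small $\rho$ it follows that

$$\beta R\le h(x)\le CR\qquad\text{for }|x|\le\ell. \tag{4.9}$$

The function $w$ is uniformly Lipschitz and $K\int g(w)\le C$. Therefore $\max w\le A+\tau_K$, where $\tau_K\to0$ as $K\to\infty$. Combining this with (4.6) and (4.9), we obtain three facts for large $K$.

1. There is no equilibrium in $\mathcal B$ at $\lambda=\lambda_*-\eta$. Such an equilibrium would have $w(0)\ge w_\lambda(0)\ge A+\beta\eta$.
2. We have $R\le C(\eta+\tau_K)$, and hence $\|w-w_*\|\le C(\eta+\tau_K)<\rho$.
3. For $\lambda\in I:=[\lambda_*+\eta/2,\lambda_*+\eta]$, either $R=0$ and $w=w_\lambda$, or $R\ge\beta\eta$. Indeed, $R>0$ requires $A<w_\lambda(0)+CR$.

**Stability.** Suppose $\lambda\in I$ and $R>0$. Convexity gives $g(w)\le g'(w)(w-A)$ where $w>A$. So

$$N:=\int Kg'(w)\ge R/\tau_K\to\infty\quad\text{as }K\to\infty.$$

Let $Q_*$ be the second variation at $w_*$. By (4.5), there is a constant $N_0$ such that

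$$Q_*(\varphi)+N_0\varphi(0)^2\ge\tfrac12\beta_0\|\varphi\|^2\quad\text{if }\varphi'(0)=0.$$

The second variation at $w$ satisfies

$$Q(\varphi)\ge Q_*(\varphi)-C\rho\|\varphi\|^2+N\min_{|x|\le\ell}\varphi(x)^2.$$

Moreover, $2\min_{|x|\le\ell}\varphi^2\ge\varphi(0)^2-C\ell^2\|\varphi\|^2$. For small $\rho$ and $N\ge2N_0$, we conclude that

$$Q(\varphi)\ge\tfrac14\beta_0\|\varphi\|^2\quad\text{if }\varphi'(0)=0. \tag{4.10}$$

The function $w'$ lies in the kernel, so (4.10) forces $w''(0)\ne0$. Every $\varphi$ is then a multiple of $w'$ plus a function covered by (4.10). This proves (c).

**Existence and connectedness.** By facts 1 and 2, the degree in the ball $\|w-w_*\|<\rho$ is zero at every load of $\mathcal B$. For $\lambda\in I$, the solution $w_\lambda$ has index $-1$. Every other solution has index $+1$, by (4.10). So there is exactly one other solution, and the implicit function theorem gives the $C^1$ arc.

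At $\lambda=\lambda_*+\eta$, the two solutions belong to the same component of the solution set in $\mathcal B$. Otherwise an open and closed subset would contain only one of them. That subset would have nonzero degree at $\lambda_*+\eta$ and be empty at $\lambda_*-\eta$, contradicting homotopy invariance. This proves (a).

**Decay and the infinite beam.** We have $w=G_L*(w^3-m)$ and $|w|\le|w_*|+C\rho$. The force $m$ has bounded mass and support. The last step of the proof of Theorem 2 therefore gives (b).

For fixed $K$, limits as $q\to\infty$ are nonzero, since $\max w>A$. They inherit (4.10), first for compactly supported $\varphi$ and then by density. Their stability follows as above. ∎

Pandurangi et al. (2020) also test stability against Bloch waves. For that test the answer depends on the load.

**Theorem 5.** *Fix $K\ge K_0$. For all sufficiently large $q$, the interval $I$ contains at least $\beta q$ disjoint open intervals on which the equilibrium of Theorem 4 is Bloch stable. They alternate with open intervals on which $Q$ takes negative values for every $k\in(0,1)$.*

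The proof is given in Appendix B. The alternation comes from the oscillating tails of neighboring humps, a mechanism identified for periodic pulse trains by Sandstede and Scheel (2001). The unstable eigenvalues are exponentially small in $L$.

## 5 Conclusion

For the softening foundation, the longest-wavelength route to localization holds in every supercell with $q\ge10$, including the case $q=20$ computed by Pandurangi et al. (2020). The secondary path is global and is localized uniformly in $q$. Its bifurcation point is the only gateway from the flat state to the least-energy buckled states at lower loads. For large $q$ and away from the critical load, the path is a single arc without folds or further bifurcations. Sufficiently stiff re-hardening turns it into a stable single-hump arc, which is Bloch stable on many load intervals.

The results have two limitations. First, the thresholds on $q$ and $K$ in Theorems 3–5 are not explicit. Second, the re-hardening laws (2.4) do not include the cubic–quintic law $w-w^3+\gamma w^5$, $\gamma>0$, used in those computations. That law does not preserve Fourier positivity, and nothing is claimed for it here.

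## Appendix A Estimates near the Critical Load

Throughout this appendix, $\kappa\le1/10$.

### A.1 A Modulation Test

Let $w$ be an even equilibrium and put $t_n=|\omega_n^2-1|$. We use $c_n=c_{-n}$ and $\int w^4=L\sum P_nc_n^2$ to obtain

$$Q(we^{i\kappa x})=-L\sum D_nc_n^2, \tag{A.1}$$

where

$$D_n=2t_n^2+\mu(2\omega_n^2-\kappa^2)-\kappa^2\big[6(\omega_n^2-1)+4+\kappa^2\big].$$

In particular,

$$D_0=2+\lambda\kappa^2-\kappa^4>0,\qquad D_{\pm q}=(2-\kappa^2)(\mu-\mu_1).$$

For every other $n$ we have $t_n\ge1.9\kappa$ and

$$D_n/t_n^2\ge2-6\kappa^2/t_n-4.01\kappa^2/t_n^2>0.$$

If $\big||n|-q\big|\ge2$, then $t_n\ge4\kappa(1-\kappa)\ge3.6\kappa$. For these $n$, including $n=0$, and for $\lambda\ge0$,

$$P_n\ge12.96\kappa^2,\qquad D_n\ge\tfrac32t_n^2. \tag{A.2}$$

### A.2 Proof of Proposition 1

**The primary solution.** Let $a=c_{\pm q}$, and let $r$ be the part of $c$ on $\Sigma'=\Sigma\setminus\{\pm q\}$. On $\Sigma'$ we have $P_n\ge64$ and $\omega_n^2/P_n\le9/64$.

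For $0\le a\le1/5$, the equations $r_n=(c*c*c)_n/P_n$, $n\in\Sigma'$, define a contraction of the ball $\|r\|_1\le1/5$. The fixed point satisfies $\|r\|_1\le M^3/64$ with $M\le3/5$. Hence

$$M\le2.012\,a,\qquad\|r\|_1\le0.13\,a^3.$$

Iteration from $r=0$ expands each $r_n$ as a convergent sum of nonnegative monomials. A monomial of degree $2j+1$ in $a$ contains $j$ factors $1/P_{n'}$ with $n'\in\Sigma'$.

The remaining equation is

$$\mu=\Phi(a,\mu):=\frac{(c*c*c)_q}{a}=3a^2+\sum_{j\ge2}\Phi_j(\mu)a^{2j},$$

where the $\Phi_j$ are nonnegative and nonincreasing. Moreover,

$$\Phi-3a^2\le\frac{M^3-8a^3}{2a}\le a^4.$$

Using this bound at $a=1/5$, we get $a\,\partial_a\Phi\le6a^2+4a^4\le7a^2$ for $a\le1/10$.

Since $\mu_1<0.03$, there is a unique root $a(\mu)$, and it lies in $(0,1/10)$. It is analytic and satisfies $3a^2\le\mu$, so $3M^2\le4.05\mu$. With a dot denoting $d/d\mu$,

$$\dot a/a\ge1/(7a^2)\ge3/(7\mu).$$

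Each monomial has logarithmic derivative at least $(2j+1)\dot a/a-9j/64\ge\dot a/a$. Therefore

$$\dot c_n\ge\frac3{7\mu}\,c_n>0\qquad\text{for }n\in\Sigma. \tag{A.3}$$

**The second variation.** The form $Q$ splits over the residue classes modulo $2q$. Since $3M^2<9\kappa^2$, (A.2) makes it positive definite on every class except those of $q$ and $q\pm1$.

On the class of $q$, it is positive when the modes $\pm q$ vanish. Since $Q(w)<0$ and $\mathcal Lw'=0$, its even part is nondegenerate and its odd part has kernel spanned by $w'$.

The classes of $q+1$ and $q-1$ are mirror images. On the first, the matrix $P_n\delta_{nn'}-3(c*c)_{n-n'}$ has negative off-diagonal entries. Its lowest eigenvalue $\nu(\mu)$ is therefore simple, with a positive unit eigenvector $v$.

On this class $|\omega_n-\omega_n^{-1}|\ge\kappa$, and $\kappa^2>\mu/3$. Hence

$$\frac{\omega_n^2}{P_n}=\frac1{\mu+(\omega_n-\omega_n^{-1})^2}\le\frac3{4\mu}.$$

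At any zero of $\nu$, (A.3) gives

$$\dot\nu\le\Big(\frac3{4\mu}-\frac6{7\mu}\Big)\sum P_nv_n^2<0.$$

For $\mu\le\kappa^2$ we have $P_n\ge3.61\kappa^2+0.81\mu>3M^2$ on this class, so $\nu>0$. At $\mu=\mu_1$, (A.1) gives $\nu<0$. Thus $\nu$ has exactly one zero $\mu_s$, which lies in $(\kappa^2,\mu_1)$, and the crossing is transversal. Statements (a)–(c) follow. ∎

### A.3 Proof of Proposition 2

By Lemma 1(a), $\Omega$ is a coset of $d\mathbb Z$ with $d\ne1$. So the spectrum of $we^{i\kappa x}$ avoids $\Omega$, and (A.1) gives $\sum D_nc_n^2\le0$.

All $D_n$ with $n\ne\pm q$ are positive. Therefore $a:=c_q>0$ and $\mu\le\mu_1$. It follows that $\Omega=q+d\mathbb Z$ with $d\ge2$, and that (A.2) holds on $\Omega'=\Omega\setminus\{\pm q\}$. The equation for $n=q$ gives $3a^2\le\mu$.

Let $r$ be the part of $c$ on $\Omega'$. Then

$$\tfrac32\sum_{\Omega'}t_n^2r_n^2\le-2D_qa^2\le4(\mu_1-\mu)a^2.$$

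To estimate $\|r\|_1$, we use the identity

$$\frac1{(\omega^2-1)^2}=\frac14\Big[\frac1{(\omega-1)^2}+\frac1{(\omega+1)^2}\Big]-\frac1{2(\omega^2-1)}.$$

The points $\omega_n$, $n\in\Omega$, form a lattice of spacing $d\kappa$ that contains $\pm1$. The sum $\sum_{\Omega'}(\omega_n^2-1)^{-1}$ telescopes to $1/2$. Hence

$$\sum_{\Omega'}t_n^{-2}\le\frac{\pi^2}{6d^2\kappa^2}\le\frac{\pi^2}{24\kappa^2}.$$

Put $y=\mu/\kappa^2$. The Cauchy–Schwarz inequality gives $\|r\|_1^2\le1.1\,(2.016-y)\,a^2$. Consequently,

$$3M^2\le3\Big(\tfrac{16}3a^2+4\|r\|_1^2\Big)\le\kappa^2y\,(14.21-4.4y)<12\kappa^2.$$

By (A.2) and Lemma 1(c), $\Omega\subset\Sigma$. Also $M<2\kappa\le1/5$. Proposition 1 identifies $c$ as the primary solution, and its part (c) gives $\mu\le\mu_s$. ∎

## Appendix B Bloch-Wave Stability: Proof of Theorem 5

Here $K$ is fixed, and constants may depend on it but not on $q$ or $k$. Write

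$$\mathcal L=P-V,\qquad V=3w^2-Kg'(w).$$

Let $J=Vw'$ on the cell and $J=0$ elsewhere. Then $J$ is odd, $|V|\le Ce^{-\varepsilon|x|}$ on the cell, and $|J|\le Ce^{-3\varepsilon|x|/2}$.

Put $U=G*J$ and $U_j=U(\cdot-jL)$. Both $U$ and $U'$ are $O(e^{-\varepsilon|x|/2})$. Since $Pw'=Vw'$, we have $\sum_jU_j=w'$.

**A trial function.** Let $\vartheta=2\pi k$ and $s=|1-e^{i\vartheta}|$. The function $\Psi=\sum_je^{ij\vartheta}U_j$ satisfies the Bloch condition. On the cell,

$$\Psi=w'-E,\qquad E=\sum_{j\ne0}(1-e^{ij\vartheta})U_j,\qquad|E|+|E'|\le Cs\,e^{-\varepsilon(L-|x|)/2}.$$

There $P\Psi=J$, so $\mathcal L\Psi=VE$. It follows that $\|\mathcal L\Psi\|_{L^2}\le Cs\,e^{-\varepsilon L/2}$, and

$$Q(\Psi)=\sum_{j\ne0}(1-e^{ij\vartheta})b_j-\int V|E|^2,\qquad b_j=\int JU_j.$$

By (2.3) and the oddness of $J$,

$$b_{\pm j}=-\operatorname{Re}\big(\Gamma Y^2e^{\sigma jL}\big)\quad(j\ge1),\qquad Y=\int J(x)e^{-\sigma x}dx.$$

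Therefore

$$Q(\Psi)=s^2\big[b_1+O(Le^{-\varepsilon L})\big]. \tag{B.1}$$

**The remaining directions.** The limits $u$ in Theorem 4 satisfy (4.10) on $\mathbb R$. The compactness argument used for (4.5) then shows, for large $q$, that $Q(\varphi_0)\ge\beta\|\varphi_0\|^2$ for every Bloch function with $\varphi_0'(0)=0$.

These limits also have $u''(0)\ne0$, so $|\Psi'(0)|\ge\beta$. Every Bloch function can thus be written as $\varphi=z\Psi+\varphi_0$ with $z\in\mathbb C$. Estimating the cross term by $\|\mathcal L\Psi\|_{L^2}$ gives

$$Q(\varphi)\ge|z|^2s^2\big[b_1-CLe^{-\varepsilon L}\big]+\beta\|\varphi_0\|^2. \tag{B.2}$$

**The sign of $b_1$.** We claim that $|Y|\ge\beta$ for large $q$. Otherwise a limit $u$ would have $Y=0$. The formula $u'=G*J$ would then make $u$ and its derivatives $O(e^{-3\varepsilon x/2})$ as $x\to\infty$. This is impossible for a nonzero solution, because the eigenvalues of the spatial linearization at $w=0$ all have real part $\pm\varepsilon/2$.

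By (4.10), $\|\partial_\lambda w\|\le C$. Together with the uniform decay, this makes $Y$ equicontinuous in $\lambda$. A continuous branch of $\arg(\Gamma Y^2)$ therefore has oscillation on $I$ bounded independently of $q$. Now

$$b_1=-|\Gamma Y^2|\,e^{-\varepsilon L/2}\cos\Big(\tfrac L2\sqrt{2+\lambda}+\arg(\Gamma Y^2)\Big),$$

and the phase increases by at least $\beta q$ across $I$. So there are at least $\beta q$ alternating open intervals on which $b_1\ge\beta e^{-\varepsilon L/2}$ and $b_1\le-\beta e^{-\varepsilon L/2}$, respectively.

On intervals of the first kind, (B.2) gives Bloch stability. On those of the second kind, (B.1) gives $Q(\Psi)<0$ for every $k\in(0,1)$. In both cases, (B.2) bounds the spectrum below by $-Ce^{-\varepsilon L/2}$. ∎
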